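\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\Z_2}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\HC}{\mathbb{HC}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}^{\mathsf{Y}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Symmetric claspers and filtrations of homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conant, Schneiderman and Teichner comparing the Goussarov-Habiro and Johnson filtrations of the homology cobordism group of homology cylinders in odd orders. The framing relations are obtained by passing a clasper through a copy of itself, and the higher-order Sato-Levine invariants are read off from a rotation of a planar clasper. The necessary algebra, previously deduced from the solution of the Levine Conjecture, is proved directly from the vanishing of the second and third homology of a free Lie algebra.
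\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two filtrations of the group $\HC(g,1)$ of homology cobordism classes of homology cylinders over a surface $\Sigma=\Sigma_{g,1}$ of genus $g$ with one boundary circle. They are recalled in more detail in Section~\ref{sec:cylinders}.
\begin{itemize}
\item[$\J_k$\ :] The Johnson filtration consists of the homology cylinders acting trivially on $F/F_{k+1}$, where $F=\pi_1\Sigma$ and subscripts denote the lower central series.
\item[$\Y_k$\ :] The Goussarov-Habiro filtration consists of the homology cylinders obtained from the product by surgeries on claspers with at least $k$ nodes.
\end{itemize}
The inclusions $\Y_k\subset\J_k$ induce maps $\sY_k\to\sJ_k$ of the associated graded groups, whose kernels are denoted by $\sK_k$. Let $\sL=\oplus_k\sL_k$ be the free Lie algebra over $\Z$ on $H=H_1(\Sigma)$. The study of these maps was begun by Levine \cite{L1,L2}. Our purpose is to give a simple proof of the main theorem of Conant, Schneiderman and Teichner \cite{CST3}:

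\begin{thm}\label{thm:main}
For all $n\geq1$ there are exact sequences
$$0\to\sL_{2n+1}\otimes\z\to\sY_{4n-1}\to\sJ_{4n-1}\to0,$$
$$0\to\sK_{4n+1}\to\sY_{4n+1}\to\sJ_{4n+1}\to0,$$
$$\sL_{n+1}\otimes\z\xrightarrow{a_{n+1}}\sK_{4n+1}\to\sL_{2n+2}\otimes\z\to0.$$
\end{thm}

The maps we construct are those of \cite{CST3}; see Remark~\ref{rem:same}. We do not address the conjecture made there that $a_{n+1}$ is injective.

The proof has three parts, which are stated in terms of trees. Let $\cT=\oplus_{k\geq0}\cT_k$ be the abelian group on vertex-oriented unitrivalent trees whose univalent vertices $v$ carry labels $\ell(v)\in H$, modulo the antisymmetry, IHX and multilinearity relations. It is graded by \emph{order}, the number of trivalent vertices. We write rooted trees as brackets, and $\la A,B\ra$ is the tree formed by joining the roots of $A$ and $B$. If $t_v$ denotes $t$ rooted at $v$, then
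$$\eta(t)=\sum_v\ell(v)\otimes t_v$$
defines a homomorphism from $\cT_k$ to the kernel $\sD_k$ of the bracket $H\otimes\sL_{k+1}\to\sL_{k+2}$.

\begin{prop}\label{prop:algebra}
\begin{enumerate}
\item In odd orders $\eta$ is onto. In even orders there is an isomorphism $s\ell\colon\sD_{2k}/\eta(\cT_{2k})\to\sL_{k+1}\otimes\z$ sending $\frac12\eta\la X,X\ra$ to $X$.
\item The formula $\sigma(h\otimes J)=\la h,[J,J]\ra$ defines homomorphisms $\sigma\colon H\otimes\sL_m\to\cT_{2m-1}$ with $2\sigma=0$. The kernel of $\eta$ is the sum of their images.
\end{enumerate}
\end{prop}

Composing $\sigma$ with Habiro's surgery map $\theta\colon\cT_{2m-1}\to\sY_{2m-1}$ gives, for $m\geq2$, a surjection $s\colon H\otimes\sL_m\to\sK_{2m-1}$. Applying $s\ell$ to the next Johnson homomorphism gives the higher-order Sato-Levine invariant $\kappa\colon\sK_{2m-1}\to\sL_{m+1}\otimes\z$ of \cite{CST3}. The geometric content of Theorem~\ref{thm:main} lies in two formulas, of which the first expresses the \emph{framing relations}.

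\begin{prop}\label{prop:framing}
For $m\geq2$ and $t\in\cT_{m-1}$ we have $s(\eta(t))=0$.
\end{prop}

\begin{prop}\label{prop:kappa}
For $m\geq2$, $h\in H$ and $J\in\sL_m$ we have $\kappa(s(h\otimes J))=[h,J]$ modulo $2$.
\end{prop}

In \cite{CST3} the role of Proposition~\ref{prop:algebra} is played by the Levine Conjecture, proved in \cite{CST2} by discrete Morse theory, together with computations from \cite{CST1,L3}. Here it comes from one long exact sequence in Lie algebra homology. That sequence is an integral form of a known one, which goes back to Koszul and Pirashvili \cite{Pi}; see also \cite{NW,Co}. Our observation is that it works over $\Z$, with symmetric tensors in place of the symmetric square, and then computes the kernel and cokernel of $\eta$. The Levine Conjecture itself follows (Remark~\ref{rem:Levine}).

The two formulas are obtained in \cite{CST3} by developing a calculus of twisted claspers up to homology cobordism. We use no twisted claspers and construct no homology cobordisms. For Proposition~\ref{prop:framing} we stack two copies of a planar clasper and let them change places. This has no effect on the surgery, and the crossing changes along the way add up to $s(\eta(t))$. For Proposition~\ref{prop:kappa} we realize $\la h,[J,J]\ra$ by a clasper invariant under a half turn. The symmetry determines the second-order term of its action on the fundamental group, modulo $2$, from the known leading term.

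The closest later work is that of Nozaki, Sato and Suzuki. In \cite{NSS1} they compute the reduction modulo $\Z$ of the LMO functor on clasper surgeries, relate it to the higher-order Sato-Levine invariants, and establish the order $3$ framing relations without passing to homology cobordism. In \cite{NSS2} they derive relations among symmetric claspers by carrying clasper calculus one order beyond the leading one, and our proof of Proposition~\ref{prop:framing} is in the same spirit. Faes, Massuyeau and Sato \cite{FMS} have extended the LMO approach to claspers with a symmetry of order $2$. These papers also treat graphs with loops, which we do not; in return we need no quantum invariants.

Section~\ref{sec:algebra} proves Proposition~\ref{prop:algebra}. Section~\ref{sec:cylinders} deduces Theorem~\ref{thm:main} from the three propositions and then proves the remaining two. The results on claspers that we quote are Theorem~\ref{thm:background} and Lemma~\ref{lem:crossing}, both of which predate \cite{CST1,CST2,CST3}.

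\section{Trees and the homology of the free Lie algebra}\label{sec:algebra}

Regard $\sL$ as a subgroup of the tensor algebra on $H$, and define $\mu\colon\sL\otimes\sL\to H\otimes\sL$ by restricting the map
$$h_1h_2\cdots h_k\otimes z\mapsto h_1\otimes[h_2,[\dots,[h_k,z]]].$$
Then $\mu$ is the identity on $H\otimes\sL$, and
\begin{equation}\label{eq:mu}
\mu([x,y]\otimes z)=\mu(x\otimes[y,z])-\mu(y\otimes[x,z]).
\end{equation}
The pairing of rooted trees obeys the same rule, so induction on $A$ gives
\begin{equation}\label{eq:half}
\mu(A\otimes B)=\sum_{v\in A}\ell(v)\otimes\la A,B\ra_v.
\end{equation}
Write $x\odot y=x\otimes y+y\otimes x$. By \eqref{eq:half} we have $\mu(A\odot B)=\eta\la A,B\ra$ and $\mu(X\otimes X)=\frac12\eta\la X,X\ra$. Let $\Gamma\subset\sL\otimes\sL$ be the subgroup generated by all $x\otimes x$, and put $\sD=\oplus_{k\geq0}\sD_k$.

\begin{lem}\label{lem:presentation}
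The map $\mu$ sends $\Gamma$ onto $\sD$, and the kernel of $\mu|_\Gamma$ is generated by the elements $[x,y]\odot y$ with $x,y\in\sL$.
\end{lem}

\begin{proof}
Since $\sL$ is free abelian, the Chevalley-Eilenberg complexes $\Lambda^*\sL\otimes\sL$ and $\Lambda^*\sL$ compute $H_*(\sL;\sL)$ and $H_*(\sL;\Z)$. Since it is a free Lie algebra, $H_k(\sL;\Z)=0$ for $k\geq2$. (See \cite[\S7.2, \S7.7]{We} for both facts.) Up to an overall sign, the first two differentials of $\Lambda^*\sL\otimes\sL$ are
$$\partial(x\otimes z)=[x,z],\qquad\partial(x\wedge y\otimes z)=[x,y]\otimes z-x\otimes[y,z]+y\otimes[x,z].$$
By induction on the degree of the first factor, every element of $\sL\otimes\sL$ is congruent modulo boundaries to an element of $H\otimes\sL$. By \eqref{eq:mu}, $\mu$ vanishes on boundaries. So $\mu$ identifies $\sL\otimes\sL$ modulo boundaries with $H\otimes\sL$, and therefore identifies $H_1(\sL;\sL)$ with $\sD$.

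The wedge product $\Lambda^k\sL\otimes\sL\to\Lambda^{k+1}\sL$ is a surjective chain map. Its kernel is $0$ for $k=0$, is $\Gamma$ for $k=1$, and is generated by the elements $x\wedge y\otimes y$ for $k=2$. As $\partial(x\wedge y\otimes y)=[x,y]\odot y$, the long exact sequence contains
$$H_3(\sL;\Z)\to\Gamma/\operatorname{span}\{[x,y]\odot y\}\to H_1(\sL;\sL)\to H_2(\sL;\Z),$$
and both ends vanish.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:algebra}}
Let $S\subset\Gamma$ be generated by all $x\odot y$, so that $\mu(S)=\eta(\cT)$. If $\{e_i\}$ is a homogeneous basis of $\sL$, then $\Gamma$ has the basis $e_i\otimes e_i$, $e_i\odot e_j$ $(i<j)$, and $S$ has the basis $2e_i\otimes e_i$, $e_i\odot e_j$. Hence $S$ is the symmetric square of $\sL$, and $x\otimes x\mapsto x$ induces $\Gamma/S\cong\sL\otimes\z$. By Lemma~\ref{lem:presentation} the kernel of $\mu|_\Gamma$ lies in $S$. Thus $\sD/\eta(\cT)\cong\Gamma/S$, which proves (1).

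For rooted trees modulo antisymmetry, IHX and multilinearity we have
$$[A+B,A+B]=[A,A]+[B,B],\qquad2[A,A]=0,\qquad[B,[A,A]]=0.$$
One obtains $\sL$ from this group by killing the trees that have a branch $[A,A]$. The three identities therefore show that $\sigma$ is well defined and that $2\sigma=0$. Let $R\subset\cT$ be the sum of the images of $\sigma$. It contains every tree $\la B,[A,A]\ra$, because for $B=[B_1,B_2]$ this tree is $\la B_1,[B_2,[A,A]]\ra=0$.

It follows that joining roots gives a symmetric bilinear pairing $\sL\times\sL\to\cT/R$, that is, a map $S\to\cT/R$. This map sends $[x,y]\odot y$ to $\la[x,y],y\ra=\la x,[y,y]\ra=0$. By Lemma~\ref{lem:presentation} it descends to $\mu(S)=\eta(\cT)$, where it takes $\eta(t)$ to $t$. So $\Ker\eta\subset R$. Conversely $\eta\la h,[J,J]\ra=\mu(h\odot0)=0$.\hfill$\square$

\begin{rem}\label{rem:Levine}
The Levine Conjecture concerns the lift $\eta'$ of $\eta$ to the free quasi-Lie algebra, and amounts to its injectivity \cite{L2}. By (2), $\Ker\eta'$ lies in the image of $\sigma$. Now $\eta'\sigma(h\otimes J)=h\otimes[J,J]$, since the other terms cancel in pairs, and $J\mapsto[J,J]$ embeds $\sL_m\otimes\z$ in the free quasi-Lie algebra \cite[Thm.~2.2]{L3}. So $\eta'$ is injective, as first shown in \cite{CST2}. This is not used below.
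\end{rem}

\section{The two filtrations of homology cylinders in odd orders}\label{sec:cylinders}

We first fix notation; see \cite{HM} for a survey. Let $I=[-1,1]$. A \emph{homology cylinder} over a compact oriented surface is a compact oriented $3$--manifold $M$, with boundary identified with that of the surface times $I$, such that the top and bottom inclusions are homology isomorphisms. Choose a basepoint $*$ on the boundary of the surface. By Stallings' theorem \cite{Sta} the bottom inclusion induces isomorphisms on all lower central quotients of the fundamental groups, and we treat these as identifications.

For a path $\alpha$ in the surface from $*$ to a boundary point, let $\psi(\alpha)\in\pi_1(M,(*,0))$ be the loop that runs out along $\alpha\times\{1\}$ and back along $\alpha\times\{-1\}$, closed up by vertical arcs. Over $\Sigma$, we have $M\in\J_k$ exactly when $\psi(\alpha)$ is trivial in $F/F_{k+1}$ for all loops $\alpha$. In that case the \emph{Johnson homomorphism} $\tau_k(M)=\sum_jc_j\otimes X_j\in H\otimes\sL_{k+1}$ is defined using intersection numbers by
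\begin{equation}\label{eq:tau}
\psi(\alpha)=\sum_j(c_j\cdot\alpha)X_j\in\sL_{k+1}=F_{k+1}/F_{k+2}.
\end{equation}
This formula holds for paths as well as loops, since closing up $\alpha$ along $\partial\Sigma$ changes neither side.

A tree clasper $C\subset\Sigma\times I$ has a \emph{type}, defined up to sign: its underlying tree, labeled by the homology classes of the leaves. The result of surgery on $C\subset M$ is written $M_C$. The following standard facts are also the starting point of \cite{CST3}.

\begin{thm}[\cite{Hab,GGP,GL,L1,L2}]\label{thm:background}
Let $k\geq2$. The map $\tau_k$ induces an isomorphism $\sJ_k\cong\sD_k$. There is an epimorphism $\theta\colon\cT_k\to\sY_k=\Y_k/\Y_{k+1}$ such that surgery on any tree clasper in $\Sigma\times I$ of order $k$ and type $t$ represents $\pm\theta(t)$. Moreover $\Y_k\subset\J_k$, and the sign of $\theta$ can be chosen so that $\tau_k\circ\theta=\eta$.
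\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $m\geq2$. By Theorem~\ref{thm:background} and Proposition~\ref{prop:algebra}, the map $\sY_{2m-1}\to\sJ_{2m-1}$ is onto, and its kernel $\sK_{2m-1}=\theta(\Ker\eta)$ is the image of $s=\theta\circ\sigma$. Since $\sK_{2m-1}=(\Y_{2m-1}\cap\J_{2m})/\Y_{2m}$ and $\tau_{2m}(\Y_{2m})=\eta(\cT_{2m})$, the map $\kappa=s\ell\circ\tau_{2m}$ is well defined on $\sK_{2m-1}$.

By Proposition~\ref{prop:kappa}, the composition
$$H\otimes\sL_m\overset{s}{\twoheadrightarrow}\sK_{2m-1}\overset{\kappa}{\to}\sL_{m+1}\otimes\z$$
is the bracket modulo $2$. This is onto, with kernel $\sD_{m-1}+2(H\otimes\sL_m)$. As $2s=0$, we conclude that $\kappa$ is onto with kernel $s(\sD_{m-1})$. By Proposition~\ref{prop:framing} we obtain an exact sequence
$$\sD_{m-1}/\eta(\cT_{m-1})\overset{s}{\to}\sK_{2m-1}\overset{\kappa}{\to}\sL_{m+1}\otimes\z\to0.$$
Now apply Proposition~\ref{prop:algebra}(1). For $m=2n$ the left-hand group is zero, so $\sK_{4n-1}\cong\sL_{2n+1}\otimes\z$. For $m=2n+1$ it is $\sL_{n+1}\otimes\z$, and we get the third sequence of the theorem, with $a_{n+1}(X)=s(\frac12\eta\la X,X\ra)$.\hfill$\square$

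\begin{rem}\label{rem:same}
Our definition of $\kappa$ is taken from \cite{CST3}. By \eqref{eq:half}, $a_{n+1}(X)$ is the sum of $\theta\la\ell(v),[t_v,t_v]\ra$ over the univalent vertices $v$ in one half of $t=\la X,X\ra$. This is the expansion given in \cite{CST3} for the twisted tree on $[X,X]$, which is how $a_{n+1}$ is defined there.
\end{rem}

\subsection{Crossing changes and embeddings}
We use one rule of clasper calculus, in the form given in \cite[Lemma~2.6]{Mei}; compare \cite[\S4]{Hab}. Here $\sim_k$ is the equivalence relation generated by surgeries on claspers with at least $k$ nodes.

\begin{lem}[\cite{Hab,Mei}]\label{lem:crossing}
Let $U\subset M$ be a disjoint union of two tree claspers of orders $k_1,k_2\geq1$. Let $U'$ result from a crossing change between an edge or leaf of one and an edge or leaf of the other, and let $c\in\{0,1,2\}$ be the number of edges involved. Then $M_U\sim_{k_1+k_2+c}M_{U'}$. If an edge $e$ crosses a leaf $f$, then moreover $M_U\sim_{k_1+k_2+2}M_{U'\cup T}$, where $T$ is a copy of the tree clasper formed by deleting $f$ and attaching its incident edge to a new node on $e$.
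\end{lem}

We also need the familiar naturality of the Johnson homomorphism, and include the proof.

\begin{lem}\label{lem:natural}
Let $\Sigma'$ be a surface with one boundary circle, and $e$ an orientation-preserving embedding of $\Sigma'\times I$ in the interior of $\Sigma\times I$. Let $M$ be obtained by replacing the image of $e$ by a homology cylinder $M'\in\J_k$ over $\Sigma'$, where $k\geq1$. Then $M\in\J_k$ and $\tau_k(M)=e_*\tau_k(M')$.
\end{lem}

\begin{proof}
By Mayer-Vietoris, $M$ is a homology cylinder and $H_1(M')\to H_1(M)$ is $e_*$. Present $\Sigma'$ as a disk with bands, with cores $c_j$ and dual cocores $\beta_j$, and write $\tau_k(M')=\sum c_j\otimes X_j$. By \eqref{eq:tau}, the meridian $\partial(\beta_j\times I)$ lies in $(\pi_1M')_{k+1}$ and represents $X_j$.

For a loop $\alpha$ in $\Sigma$, the singular square $\alpha\times I$ can be homotoped rel boundary so as to meet the handlebody $e(\Sigma'\times I)$ in meridian disks. The $j$th disk occurs $e_*c_j\cdot\alpha$ times, counted with signs. So $\psi(\alpha)\in\pi_1M$ is a product of conjugates of meridians with these exponent sums. It therefore lies in $(\pi_1M)_{k+1}$ and represents $\sum(e_*c_j\cdot\alpha)e_*X_j$.
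\end{proof}

Any homomorphism from the first homology of a handlebody to $H$ is induced by an orientation-preserving embedding in $\Sigma\times I$: embed a spine and thicken it. This allows us to work with model claspers in the next two proofs.

\subsection{Proof of Proposition~\ref{prop:framing}}
Let $t$ be a tree of order $m-1\geq1$. Draw it in a disk as a thin flat clasper $C$ with round leaves, and let $P$ be the disk with a small hole removed at the center of each leaf. Embed $P\times I$ in $\Sigma\times I$ so that the leaf at $v$ represents $\ell(v)$.

Draw a second copy $C'$, isotopic to $C$ in $P$, by shrinking each leaf to a smaller concentric circle, prolonging the incident edge to reach it, and putting the tree in general position. The drawings of $C$ and $C'$ meet in two kinds of points:
\begin{enumerate}
\item for each $v$, one point where the edge of $C'$ ending at $v$ crosses the leaf of $C$ at $v$;
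\item points where an edge of $C'$ crosses an edge of $C$.
\end{enumerate}
Let $U_-$ and $U_+$ be the unions in $P\times I$ with $C'$ placed below, respectively above, $C$. Each is isotopic to two copies of $C$ stacked one over the other, so they have the same surgery.

On the other hand, we can pass from $U_-$ to $U_+$ by changing the crossings one at a time. Apply Lemma~\ref{lem:crossing} modulo $\Y_{2m}$. A crossing of the second kind has no effect, since $2(m-1)+2=2m$. The crossing of the first kind at $v$ contributes a clasper $T_v$ of order $2m-1$ and type $\la\ell(v),[t_v,t_v]\ra$. Crossing changes between $T_v$ and the other two claspers are $2m$-equivalences, so $T_v$ can be lifted above them in $\Sigma\times I$. This crossing therefore multiplies the homology cylinder by the element $\pm s(\ell(v)\otimes t_v)$ of $\sY_{2m-1}$. The sign is irrelevant because $2s=0$. Since the total effect is trivial,
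$$0=\sum_vs(\ell(v)\otimes t_v)=s(\eta(t)).\eqno\square$$

\subsection{Proof of Proposition~\ref{prop:kappa}}
By additivity we may assume that $J$ is a rooted tree. Until the last step we treat $h$ and the labels $x_1,\dots,x_m$ of $J$, read in planar order, as independent symbols. Let $G$ be the free group on these symbols. Let $\epsilon$ be the automorphism of $G$ that inverts $h$ and fixes each $x_i$.

{\bf A symmetric model.}
Let $P$ be a round disk with $2m+1$ small holes along its horizontal diameter, invariant under the reflection $\rho$ in the vertical diameter. Take $*$ to be its lowest point. Straight arcs from $*$ to the holes determine loops $x_1,\dots,x_m$ around the left-hand holes and $h$ around the middle one. Together with the loops $x_i'=\rho(x_i)$ they freely generate $E=\pi_1P$, and $\rho(h)=h^{-1}$. Denote the arc to the $i$th left-hand hole by $\alpha_i$. Let $C\subset P\times\{0\}$ be a flat $\rho$-invariant clasper with one leaf around each hole, of type $\la h,[J,J']\ra$, where $J'$ is $J$ with primed labels.

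Glue the boundary of each left-hand hole to its mirror image by $\rho$, and join the middle hole to the outer boundary by a band. This gives an oriented surface $\Sigma'$ with one boundary circle. It contains loops $y_i=\alpha_i\,\rho(\alpha_i)^{-1}$ with $x_i'=y_i^{-1}x_iy_i$, and $\pi_1\Sigma'$ is free on the $x_i$, the $y_i$, $h$, and a loop $b$ running once over the band. After multiplying $b$ by powers of the $x_i$, each $y_i$ has intersection number $\pm1$ with $x_i$ and $0$ with every other generator. Let $p\colon\pi_1\Sigma'\to G$ kill $b$ and the $y_i$. On $E$ we have $p\rho=\epsilon p$.

In $\Sigma'\times I$ the clasper $C$ has type $\la h,[J,J]\ra\in\Ker\eta$. So $M'=(\Sigma'\times I)_C$ lies in $\J_{2m}$. We will show that
\begin{equation}\label{eq:goal}
p_*\tau_{2m}(M')\equiv\mu(X\otimes X)\pmod{2\sD_{2m}},\qquad X=[h,J],
\end{equation}
where $\sD$ and $\sL$ are for now formed from the abelianization of $G$. By \eqref{eq:tau}, the coefficient of $x_i$ in $p_*\tau_{2m}(M')$ is $\pm p(\psi(y_i))\in\sL_{2m+1}$.

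{\bf The half turn.}
In $N=(P\times I)_C$ put $w_i=\psi(\alpha_i)$ and $w_i'=\psi(\rho\alpha_i)$, regarded in $E/E_{2m+2}$. To find the leading terms, join every hole of $P$ to the outer boundary by a band. The resulting surface has one boundary circle, and its fundamental group has $E$ as a free factor. Applying Theorem~\ref{thm:background} and \eqref{eq:tau} to it, we see that all values of $\psi$ in $N$ lie in $E_{2m}$, and that $w_i$ is given modulo $E_{2m+1}$ by the type of $C$ rooted at $x_i$:
\begin{equation}\label{eq:leading}
w_i\equiv[B_1,[\dots,[B_k,[h,J']]]]^{\pm1}.
\end{equation}
Here $B_1,\dots,B_k$ are the branches met on the way from $x_i$ to the root of $J$, and rooted trees are read as iterated commutators $[u,v]=uvu^{-1}v^{-1}$.

The half turn $(q,z)\mapsto(\rho q,-z)$ of $P\times I$ preserves both the orientation and $C$. So its restriction to the boundary extends to a diffeomorphism $r$ of $N$. Since $r$ exchanges top and bottom, $r(w_i)=(w_i')^{-1}$. For the same reason $r(\gamma)=\psi(\rho\gamma)\,\rho\gamma$ for $\gamma\in E$. Thus $r$ and $\rho$ agree modulo $E_3$, and hence they agree on $E_{2m}/E_{2m+2}$. We conclude that $(w_i')^{-1}=\rho(w_i)$.

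The definition of $y_i$ gives $\psi(y_i)=w_iy_i(w_i')^{-1}y_i^{-1}$ in $M'$. Therefore
\begin{equation}\label{eq:norm}
p(\psi(y_i))=u_i\,\epsilon(u_i)\in G_{2m}/G_{2m+2},\qquad u_i=p(w_i).
\end{equation}

{\bf Reduction modulo $2$.}
The map $u\mapsto u\,\epsilon(u)$ is an endomorphism of the abelian group $G_{2m}/G_{2m+2}$. It sends the subgroup $\sL_{2m+1}$ into $2\sL_{2m+1}$, because $\epsilon$ multiplies each bracket of generators by $\pm1$. So to compute \eqref{eq:norm} modulo $2\sL_{2m+1}$ we need only the leading term \eqref{eq:leading}, and may replace $u_i$ by $[B_1,[\dots,[B_k,[h,J]]]]$. Note that $\epsilon$ fixes $J$ and all the $B_j$.

For the innermost commutator we have the identity
$$[h,J]\,[h^{-1},J]=[[h,J],h^{-1}],$$
whose right side represents $[h,[h,J]]\in\sL_{m+2}$. Next, if $u,v\in G_j$ with $j\geq2$ and $B\in G_l$, then
$$[B,u]\,[B,v]\equiv[B,uv]\pmod{G_{j+l+2}},$$
since $[B,uv]=[B,u]\,u[B,v]u^{-1}$. Applying this with $v=\epsilon(u)$ and $B=B_k,\dots,B_1$ in turn gives
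$$p(\psi(y_i))\equiv[B_1,[\dots,[B_k,[h,X]]]]\pmod{2\sL_{2m+1}}.$$
By \eqref{eq:mu} and \eqref{eq:half}, this is also, up to sign, the coefficient of $x_i$ in
$$\mu(X\otimes X)=h\otimes[J,X]-\mu(J\otimes[h,X]).$$
So the difference $d\in\sD_{2m}$ of the two sides of \eqref{eq:goal} has the form $h\otimes Z$ modulo $2$, and then $[h,Z]\equiv0$. In the free associative algebra over $\z$, which contains $\sL\otimes\z$, only polynomials in $h$ commute with $h$. A Lie element of degree greater than $1$ has no monomial in $h$ alone, so $Z\equiv0$. Thus $d$ is divisible by $2$, and $d/2\in\sD_{2m}$ because $\sL$ is torsion-free. This proves \eqref{eq:goal}.

{\bf Substituting the labels.}
Embed $\Sigma'\times I$ in $\Sigma\times I$ so that $h$ and the $x_i$ represent the given elements of $H$, while $b$ and the $y_i$ are null-homologous. By Theorem~\ref{thm:background}, surgery on the image of $C$ represents $s(h\otimes J)$. By Lemma~\ref{lem:natural} and \eqref{eq:goal}, its image under $\tau_{2m}$ is $\mu(X\otimes X)=\frac12\eta\la X,X\ra$ modulo $2\sD_{2m}$. Applying $s\ell$ gives $\kappa(s(h\otimes J))=X=[h,J]$.\hfill$\square$

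\begin{thebibliography}{NSS2}

\bibitem[CST1]{CST1} J. Conant, R. Schneiderman and P. Teichner, \emph{Whitney tower concordance of classical links}, Geom. Topol. 16 (2012), 1419--1479.

\bibitem[CST2]{CST2} J. Conant, R. Schneiderman and P. Teichner, \emph{Tree homology and a conjecture of Levine}, Geom. Topol. 16 (2012), 555--600.

\bibitem[CST3]{CST3} J. Conant, R. Schneiderman and P. Teichner, \emph{Geometric filtrations of string links and homology cylinders}, Quantum Topol. 7 (2016), 281--328; arXiv:1202.2482.

\bibitem[Co]{Co} Y. Cornulier, \emph{On the Koszul map of Lie algebras}, arXiv:1403.3895.

\bibitem[FMS]{FMS} Q. Faes, G. Massuyeau and M. Sato, \emph{On the Sp-structure of the torsion of the Lie algebra of homology cylinders}, arXiv:2609.26409.

\bibitem[GGP]{GGP} S. Garoufalidis, M. Goussarov and M. Polyak, \emph{Calculus of clovers and finite type invariants of $3$--manifolds}, Geom. Topol. 5 (2001), 75--108.

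\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. 73 (2005), 173--203.

\bibitem[Hab]{Hab} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.

\bibitem[HM]{HM} K. Habiro and G. Massuyeau, \emph{From mapping class groups to monoids of homology cobordisms: a survey}, Handbook of Teichm\"uller theory III, Eur. Math. Soc., 2012.

\bibitem[L1]{L1} J. Levine, \emph{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 1 (2001), 243--270.

\bibitem[L2]{L2} J. Levine, \emph{Addendum and correction to: Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 2 (2002), 1197--1204.

\bibitem[L3]{L3} J. Levine, \emph{Labeled binary planar trees and quasi-Lie algebras}, Algebr. Geom. Topol. 6 (2006), 935--948.

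\bibitem[Mei]{Mei} J.-B. Meilhan, \emph{On surgery along Brunnian links in $3$--manifolds}, Algebr. Geom. Topol. 6 (2006), 2417--2453.

\bibitem[NW]{NW} K.-H. Neeb and F. Wagemann, \emph{The second cohomology of current algebras of general Lie algebras}, Canad. J. Math. 60 (2008), 892--922.

\bibitem[NSS1]{NSS1} Y. Nozaki, M. Sato and M. Suzuki, \emph{Abelian quotients of the $Y$-filtration on the homology cylinders via the LMO functor}, Geom. Topol. 26 (2022); arXiv:2001.09825.

\bibitem[NSS2]{NSS2} Y. Nozaki, M. Sato and M. Suzuki, \emph{On the kernel of the surgery map restricted to the $1$-loop part}, J. Topol. 15 (2022); arXiv:2103.07086.

\bibitem[Pi]{Pi} T. Pirashvili, \emph{On Leibniz homology}, Ann. Inst. Fourier 44 (1994), 401--411.

\bibitem[Sta]{Sta} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem[We]{We} C. Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, 1994.

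\end{thebibliography}

\end{document}
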